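\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generic optimality of the $O(\sqrt\ep)$ rate]
{Generic optimality of the $O(\sqrt\ep)$ rate in periodic homogenization of nonconvex viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $u^\ep_t+H(\frac x\ep,Du^\ep)=\ep\Delta u^\ep$ with periodic $H$ homogenizes at the rate $O(\sqrt\ep)$. This rate is known to be attained by Hamiltonians with an affine piece, and to improve under uniform convexity. We prove that it is the typical rate for nonconvex Hamiltonians in high dimension. If the Hessian of the effective Hamiltonian has sufficiently many eigenvalues of each sign at some point, and an open and dense condition on the $3$-jet holds there, then one bounded Lipschitz datum has an error of exact order $\sqrt\ep$ for all small $\ep$. The same is true for the vanishing viscosity process and for the Lax-Friedrichs scheme. The proof constructs solutions whose backward characteristics branch so that the momentum performs a random walk.
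\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
For $\ep>0$, consider the Cauchy problem
\begin{equation}\label{eq:ep}
u^\ep_t+H\left(\tfrac x\ep,Du^\ep\right)=\ep\Delta u^\ep\quad\text{in }\R^n\times(0,\infty),\qquad u^\ep(\cdot,0)=g,
\end{equation}
under the following assumptions, where $\T^n=\R^n/\Z^n$:
\begin{itemize}
\item[(A1)] $H\in C^\infty(\T^n\times\R^n)$;
\item[(A2)] $\min_y\{|H(y,p)|^2+(n+1)D_yH(y,p)\cdot p\}\to\infty$ as $|p|\to\infty$;
\item[(A3)] $g$ is bounded and Lipschitz.
\end{itemize}
The effective Hamiltonian $\ol H(p)$ and the corrector $v(\cdot,p)$ are determined by the cell problem
\begin{equation}\label{eq:cell}
H(y,p+Dv)=\ol H(p)+\Delta v\quad\text{in }\T^n,\qquad v(0,p)=0.
\end{equation}
By the implicit function theorem, they depend smoothly on $p$ and on $H$. As $\ep\to0^+$, $u^\ep$ converges \cite{LPV,Ev1} to the viscosity solution of
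\begin{equation}\label{eq:eff}
u_t+\ol H(Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
If $H(y,p)=F(p)$, then $\ol H=F$, (A2) is not needed, and \eqref{eq:ep} is the vanishing viscosity problem
\begin{equation}\label{eq:vv}
u^\ep_t+F(Du^\ep)=\ep\Delta u^\ep\quad\text{in }\R^n\times(0,\infty),\qquad u^\ep(\cdot,0)=g.
\end{equation}

Qian, Sprekeler, Tran and Yu \cite{QSTY} proved that
\begin{equation}\label{eq:upper}
\|u^\ep-u\|_{L^\infty(\R^n\times[0,1])}\le C\sqrt\ep .
\end{equation}
For \eqref{eq:vv}, this bound is due to Fleming \cite{Fl} and Crandall and Lions \cite{CL}. The examples in \cite{QSTY} that attain it have Hamiltonians which are affine on a segment, or which depend on $\ep$ and converge to such a Hamiltonian. In these examples the error is that of the heat equation. Our goal is to decide whether the rate $\sqrt\ep$ is a product of this linear degeneracy, or whether it persists for typical nonlinear Hamiltonians.

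\subsection{Main results}
We say that a quadratic form has \emph{saddle index at least $N$} if it has at least $N$ positive and at least $N$ negative eigenvalues. Spaces of Hamiltonians carry the $C^\infty_{\rm loc}$ topology.

\begin{thm}\label{thm:main}
There is a universal integer $N_0$ with the following property. Let $n\ge2N_0$. Among the pairs consisting of a quadratic form of saddle index at least $N_0$ and a cubic form on $\R^n$, there is an open and dense set $\mathcal V$ such that the following hold for every $p_0\in\R^n$.
\begin{itemize}
\item[(i)] Assume {\rm(A1)--(A2)} and $(D^2\ol H(p_0),D^3\ol H(p_0))\in\mathcal V$. Then there are $c,\ep_0>0$ and a datum $g$ satisfying {\rm(A3)}, with $\Lip g\le|p_0|+1$, such that
\[
\|u^\ep-u\|_{L^\infty(\R^n\times[0,1])}\ge c\sqrt\ep\qquad\text{for all }\ep\in(0,\ep_0).
\]
\item[(ii)] Among the $H$ satisfying {\rm(A1)--(A2)} for which $D^2\ol H(p_0)$ has saddle index at least $N_0$, those covered by {\rm(i)} form an open and dense set.
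\end{itemize}
\end{thm}

The set $\mathcal V$ is given in Definition \ref{def:V}. The theorem shows that no nondegeneracy condition satisfied by a dense set of Hamiltonians can improve \eqref{eq:upper}, even to $o(\sqrt\ep)$.

The conclusion also holds for both approximations studied in \cite{CL}. Let $D^h$ denote the centered difference gradient. The Lax-Friedrichs scheme on $h\Z^n\times\varkappa h\mathbb N$ is
\begin{equation}\label{eq:LF}
u^h(x,t+\varkappa h)=\frac1{2n}\sum_{i,\pm}u^h(x\pm he_i,t)-\varkappa hF(D^hu^h(x,t)),\qquad u^h(\cdot,0)=g.
\end{equation}

\begin{thm}\label{thm:CL}
Let $F\in C^\infty(\R^n)$ satisfy $(D^2F(p_0),D^3F(p_0))\in\mathcal V$. Then the conclusion of Theorem \ref{thm:main}(i) holds for \eqref{eq:vv}. Moreover, for each small $\varkappa>0$ there are $c>0$ and $g$ as in that theorem such that, for all small $h$, the supremum of $|u^h-u|$ over the grid points with $t\le1$ is at least $c\sqrt h$.
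\end{thm}

Both theorems are deduced from one example that is stable under perturbation.

\begin{thm}\label{thm:cubic}
There are $n_0$, a polynomial $\mathcal C$ of degree three on $\R^{n_0}$, a neighborhood $\mathcal U$ of $\mathcal C$, and $c,R,\ep_0>0$ with the following property. For $F\in\mathcal U$ and $\ep<\ep_0$, there is an $R$-Lipschitz $g$ for which the solution of \eqref{eq:vv} satisfies $u^\ep-u\ge c\sqrt\ep$ at some point of $\R^{n_0}\times(0,1)$.
\end{thm}

The bound \eqref{eq:upper} improved the rate $O(\ep^{1/3})$ of \cite{CDI,CCM}. Later work has shown that nonlinearity speeds up convergence in the convex case. The rate $O(\ep|\log\ep|)$ was obtained for \eqref{eq:vv} with uniformly convex $F$ in \cite{CD,CG}, and for \eqref{eq:ep} with quadratic $H$ in \cite{LTY}. For power-law kinetic energies, the sharp rates were found in \cite{CCCPQ}, and all of them are faster than $\sqrt\ep$. See \cite{CCCPQ} for further references, and \cite{Co} for slowly homogenizing nonconvex equations without viscosity. For monotone schemes for scalar conservation laws, the $L^1$ rate $\sqrt h$ is sharp for linear fluxes \cite{TT} and also for nonlinear ones \cite{Sa}. In Hamilton-Jacobi terms, those results concern the error in the derivative. To our knowledge, no open set of smooth Hamiltonians was known for which \eqref{eq:upper} is sharp.

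The construction is motivated by the adjoint method of Evans \cite{Ev2}. Along the adjoint diffusion, $Du^\ep$ is a martingale, and an error of order $\sqrt\ep$ requires this martingale to diffuse at unit rate for a time of order one. If $F$ is nonlinear, the characteristic velocity then diffuses as well, and the branching characteristics tend to collide. We keep them apart by a hierarchical routing, and we protect them by obstacles whose gradients are essentially H\"older continuous. We then show that such obstacles can be generated by the initial datum alone, once the saddle index is large.

Our $N_0$ is extremely large, and we obtain no information on saddles of small index. The datum $g$ is only Lipschitz and is not compactly supported.

\subsection*{Organization of the paper}
Section \ref{sec:set} introduces a class of obstacles and a model Hamiltonian. Section \ref{sec:obs} proves the lower bound for a double obstacle problem. In Section \ref{sec:cubic} we remove the obstacles and prove Theorem \ref{thm:cubic}. Theorems \ref{thm:main} and \ref{thm:CL} are proved in Section \ref{sec:gen}.

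\section{Settings and simplifications}\label{sec:set}

We write $z=(x,t)$, $D$ for the spatial gradient, and $\nabla$ for the space-time gradient. Existence, comparison and stability of viscosity solutions are used freely; see \cite{CIL}. Until the last step of the paper, Lipschitz data may be unbounded. Two Hamiltonians are \emph{close} if they are close in $C^\infty$ on a fixed ball, and all constants are uniform over close Hamiltonians. Adding an affine function to $F$ is a Galilean change of variables and does not affect $\sup(u^\ep-u)$.

\subsection{A class of obstacles}

\begin{defn}
A function $\psi$ on a Euclidean space belongs to $\mathcal T(d,K)$ if there are $\R^d$-valued maps $f_i,g_i$, bounded by $\sqrt K$, such that
\begin{equation}\label{eq:T}
\psi(z)-\psi(z')\le\sum_i(z_i-z_i')\,f_i(z)\cdot g_i(z')\qquad\text{for all }z,z'.
\end{equation}
\end{defn}

Convex and concave Lipschitz functions belong to this class with $d=1$. When functions are added, the parameters $d$ and $K$ add. The next lemma shows that much rougher functions belong to it too. The periodic reuse of coordinates in its proof is borrowed from Assouad \cite{As}.

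\begin{lem}\label{lem:kernel}
For $\beta\in(0,1)$, there are $d$ and bounded maps $f,g:[-2,2]\to\R^d$ such that $(s-s')\,f(s)\cdot g(s')\ge|s-s'|^{1+\beta}$.
\end{lem}

\begin{proof}
Fix a large integer $M$. For $1\le i\le M$, take $M$-periodic $1$-Lipschitz functions $\varphi_i,\tilde\varphi_i:\R\to[0,1]$ as follows. Modulo $M$, $\varphi_i$ equals $1$ on $[i,i+1]$ and vanishes off $[i-1,i+2]$, while $\tilde\varphi_i$ equals $1$ on $[i+4,i+9]$ and vanishes off $[i+3,i+10]$. Let $\Phi=(\varphi_i,\tilde\varphi_i)_i$ and $\mathcal P(a,\tilde a)=\sum_ia_i^2\tilde a_i$. Since $\varphi_i\tilde\varphi_i=0$,
\[
\mathcal P(\Phi(s)-\Phi(s'))=\sum_i\big(\varphi_i(s')^2\tilde\varphi_i(s)-\varphi_i(s)^2\tilde\varphi_i(s')\big).
\]
This is always at least $-3$. It is nonnegative if $0\le s-s'\le M-11$, and at least $1$ if $4\le s-s'\le8$. For a large integer $L$ and residues $l$ modulo $2L+1$, set
\[
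\Theta_l(s)=\sum_{j\ge0,\ j\equiv l}2^{-\beta j/3}\Phi(2^js),\qquad \mathsf k(s,s')=\sum_l\mathcal P(\Theta_l(s)-\Theta_l(s')).
\]
Then $\mathsf k$ is antisymmetric and has the form $f(s)\cdot g(s')$ with $f,g$ bounded.

Let $s>s'$, and choose $j_0\ge0$ with $2^{j_0}(s-s')\in[4,8]$. The $j$th term of $\Theta_l(s)-\Theta_l(s')$ has size at most $C_M2^{-\beta j/3}\min\{1,2^{j-j_0}\}$. Each residue class contains at most one $j$ with $|j-j_0|\le L$, and the other terms sum to at most $C_M2^{-\beta(j_0+L)/3}$. Hence
\[
\mathsf k(s,s')\ge2^{-\beta j_0}\big(1-CM^{-\beta}-C_ML2^{-\beta L/3}\big).
\]
Choose $M$ and then $L$ large, and multiply $f$ by a constant.
\end{proof}

\begin{lem}\label{lem:T}
Let $\psi$ be constant outside the unit ball. Suppose that there are maps $\alpha,\alpha'$, bounded by $C_0$ and vanishing outside the unit ball, such that
\begin{equation}\label{eq:DC}
\psi(z)-\psi(z')\le(\alpha(z)+\alpha'(z'))\cdot(z-z')+C_0\min\{|z-z'|^{1+\beta},|z-z'|\}.
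\end{equation}
Then $\psi\in\mathcal T(d,K)$, where $d,K$ depend only on $\beta$, $C_0$ and the dimension.
\end{lem}

\begin{proof}
If neither point lies in the unit ball, the last term of \eqref{eq:DC} can be dropped. Otherwise it is at most $C\sum_i|z_i-z_i'|\,|\arctan z_i-\arctan z_i'|^\beta$. Apply Lemma \ref{lem:kernel}.
\end{proof}

Condition \eqref{eq:DC} is additive. If $\psi$ is constant outside the unit ball, $L$-Lipschitz, and $\nabla^2\psi\ge-A$, then both $\psi$ and $-\psi$ satisfy it with
\begin{equation}\label{eq:interp}
C_0=C(L+L^{1-\beta}A^\beta).
\end{equation}

\subsection{A model Hamiltonian}
Fix $\beta=10^{-6}$, $\gamma=10^{-3}$, $k=10^7$ and $m=10^{16}$. For $p=(p_1,\dots,p_k,p')\in\R^m$, let
\[
F^\circ(p)=p_k^{k+1}+\sum_{j=1}^{k-1}p_jp_k^j-\sum_{j=2}^{k-1}p_j^2+|p'|^2 .
\]
Let $V_+$ be spanned by $e_1+e_k$ and the $p'$-directions, let $V_-=V_+^\perp$, and write $x=x_++x_-$ accordingly. Near $0$, every $F$ close to $F^\circ$ is uniformly convex along $V_+$ and uniformly concave along $V_-$. In particular, $DF$ is a diffeomorphism there. For $P$ near $0$, put $\tilde F(p)=F(P+p)-F(P)-DF(P)\cdot p$.

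\begin{lem}\label{lem:flat}
Let $F$ be close to $F^\circ$. For $P$ near $0$, there are a linear map $B:V_+\to V_-$ and a unit vector $\xi$ in its graph $V$, both smooth in $P$, with the following properties. The vectors $\xi$ and $\xi':=(D\xi)\xi$ are independent. With $\nu(s)=D\tilde F(s\xi)$, we have for small $s$ and small $p\in V$
\begin{equation}\label{eq:flat}
|p\cdot\nu(s)|\le C|p||s|^k,\qquad|\tilde F(s\xi)|\le C|s|^k,\qquad\tilde F(p)\ge-C|p|^k .
\end{equation}
\end{lem}

\begin{proof}
Consider the equations $D^{j+1}F(P)[\xi,\dots,\xi]=0$, $1\le j<k$, for $\xi=e_k+\sum_{j<k}\xi_je_j$. For $F=F^\circ$ and $P=0$, they have the nondegenerate solution $e_k$. So the implicit function theorem gives $\xi(P)$. The vectors $\nu^{(j)}(0)$, $1\le j<k$, are close to $j!\,e_j$ and orthogonal to $\xi$. Let $V$ be their orthogonal complement. It is close to the span of $e_k$ and the $p'$-directions, so it is a graph over $V_+$.

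The first two estimates follow from Taylor's formula. The third follows from them because $F$ is convex along $V\cap e_k^\perp$. Differentiating the last equation along $\xi$ gives $k\,\nu^{(k-1)}(0)\cdot\xi'=-D^{k+1}F[\xi,\dots,\xi]\ne0$, so $\xi'\notin\R\xi$. Normalizing $\xi$ preserves these properties.
\end{proof}

\section{A double obstacle problem}\label{sec:obs}

Given a Lipschitz function $\Psi$ on $\R^{m+1}$, let $w^\ep$ and $w$ solve
\begin{equation}\label{eq:obs}
\begin{aligned}
\max\big\{w^\ep-\Psi-\tfrac{\sqrt\ep}{200},\ \min\{w^\ep_t+F(Dw^\ep)-\ep\Delta w^\ep,\ w^\ep-\Psi\}\big\}&=0,\\
\max\big\{w-\Psi-\sqrt\ep,\ \min\{w_t+F(Dw),\ w-\Psi\}\big\}&=0,
\end{aligned}
\end{equation}
with initial datum $\Psi(\cdot,0)$. Each is a subsolution of its equation where it exceeds $\Psi$, and a supersolution where it lies below its upper obstacle. By comparison, their spatial Lipschitz constants are at most $\Lip\Psi$, and $w$ is Lipschitz in time uniformly in $\ep$.

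\begin{prop}\label{prop:obs}
Let $r_0>0$ be small. There are $c_*,d,K>0$ such that the following holds for every Lipschitz $F$ close to $F^\circ$ on $B_{r_0}$ and every small $\ep$. There is $\Psi\in\mathcal T(d,K)$ with $\Lip\Psi\le r_0/2$ for which $w^\ep-w\ge c_*\sqrt\ep$ at some point of $\R^m\times(0,1)$.
\end{prop}

Adding a small multiple of $t$ to $\Psi$, we may assume that $F(0)=0$. We fix a small $\tau_*>0$ and then take $\ep$ small. Constants $C,c$ depend on neither. Let $\tau=\ep^{1/100}$. Choose $j_*$ and $\tau_0\in[\tau_*^{1.01},\tau_*]$ so that the sequence $\tau_{j+1}=\tau_j^{1.01}$ has $\tau_{j_*}=\tau$. Set
\begin{gather*}
a=\sqrt\tau,\qquad b_j=\tau_j^{1.2},\qquad\theta_j=\tau_j^{1.005},\qquad\kappa_j=b_j\theta_j,\qquad\delta_j=\tau_j^\beta,\\
R_i=\ep^{1/2-i\beta}\quad(i=1,2,3),\qquad\omega=\ep^{1/2+\beta}.
\end{gather*}
Note that $R_i\ll\delta_jR_{i+1}$ for $j\le j_*$, and that $R_3^{1+\gamma}\ll\omega$ and $a\le R_3^\gamma$.

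\subsection{Part 1: The network}
A \emph{state} $\sigma=(X,t,P,U)$ consists of a position $z_\sigma=(X,t)$, a slope $P$ and a value $U$. Its \emph{wave} $\ell_\sigma$ is the affine solution of $\ell_t+F(D\ell)=0$ with slope $P$ and value $U$ at $z_\sigma$. Its \emph{ray} is the line through $z_\sigma$ with velocity $DF(P)$. We build a compact set of states, going downward in time, from two kinds of cells: forks and tubes.

\step{1} Forks. Let a state $\sigma$, the \emph{root}, be given, and apply Lemma \ref{lem:flat} at its slope $P$. Use moving coordinates in which its ray is $x=0$ and its time is $4\tau$. Let
\[
\mathcal K=\conv\{\pm\nu(s):|s|\le a\}.
\]
The \emph{fork} consists of the states with wave $\ell=\ell_\sigma$ and positions $x\in(3\tau-t)_+\mathcal K$, $0\le t\le4\tau$. We count all $P+s\xi$, $|s|\le a$, among its slopes.

Let $\ell^\pm$ be the waves equal to $\ell\pm a\xi\cdot x$ at $t=0$. Let $\mathcal N$ be a maximal $R_3$-separated subset of $\tau\mathcal K$. The \emph{exits of sign $\pm$} are the states at time $0$ with wave $\ell^\pm$ and rays
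\begin{equation}\label{eq:exitrays}
x=\alpha+(t-2\tau)\nu(\pm a),\qquad\alpha\in\mathcal N .
\end{equation}
These rays lie in the fork for $0\le t\le2\tau$. By \eqref{eq:flat}, $\mathcal K$ is within $Ca^k$ of a space of dimension $k-1$. So there are at most $\tau^{-100k}$ exits. Since $\nu(s)=s\nu'(0)+O(s^2)$ with $\nu'(0)\ne0$, rays of opposite signs are at distance at least $ca\tau$ for $t\le0$.

\step{2} Blocks. A block of level $j_*$ is a fork. By downward induction on $j$, we construct a block of level $j$ with any given root $\sigma_0$ whose slope $P_0$ is near $0$. Write $\xi_0=\xi(P_0)$ and $\mathcal E=\operatorname{span}\{\xi_0,\xi'(P_0)\}$, and consider the conditions
\begin{equation}\label{eq:adm}
|P-P_0|\le\tau_j^{0.49},\qquad\dist(P-P_0,\R\xi_0)\le\tau_j^{0.98}.
\end{equation}
The block will have the following properties, which hold for forks.
\begin{itemize}
\item[(B1)] Its slopes satisfy \eqref{eq:adm} with the right sides doubled, and lie within $C_0b_{j+1}$ of $P_0+\mathcal E$.
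\item[(B2)] It has at most $\tau_j^{-100k}$ exits. Their rays, continued downward for a time $\theta_j$, stay $\tau_j^{2.3}$ apart. The only exception is a pair of exits of a fork with the same sign; these have the same wave and stay $R_3$ apart.
\end{itemize}

Let $j<j_*$, and write $b,\theta,\kappa,\delta$ for the parameters of level $j+1$. Let $X_0(t)$ be the ray of $\sigma_0$, and put
\[
\mathcal D=D^2F(P_0)\mathcal E+\R\,D^3F(P_0)[\xi_0,\xi_0,\cdot].
\]
Let $Y$ denote the projection of $X-X_0(t)$ onto $\mathcal D^\perp$. For slopes satisfying the doubled \eqref{eq:adm}, Taylor's formula gives
\begin{equation}\label{eq:vel}
\dist(DF(P)-DF(P_0),\mathcal D)\le C\tau_j^{1.47}+C\dist(P-P_0,\mathcal E).
\end{equation}

The block consists of $\lfloor\tau_j/\tau_{j+1}\rfloor$ rounds. A round starts from at most $\tau_{j+1}^{-24}$ simultaneous states, called \emph{nodes}. Their slopes lie in $P_0+\mathcal E$, and their $Y$-coordinates are $\delta\kappa$-separated with $|Y|\le\kappa$. The first round has the single node $\sigma_0$. A node that violates \eqref{eq:adm} is \emph{stopped}. Every other node is the root of a block of level $j+1$. From each exit of these subblocks, a tube of duration $\theta$, constructed in Step 3, leads down to a new node. The nodes produced by the last round are the exits of the block. Thus the block lasts between $3\tau_j$ and $5\tau_j$.

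A \emph{path} runs upward along tubes and through forks. In a fork, it goes straight to the point $(0,3\tau)$ and then along the ray. At a node, it jumps to the bottom of a tube ending there. Such a jump will preserve the wave and have length at most $R_2/2$. The total length of all jumps is at most $CR_2/\tau\ll\tau^{10}$.

Consider a subblock with root slope $P_1$. By (B1), its slopes have the form
\[
P_1+s\xi(P_1)+s'\xi'(P_1)+O(b_{j+2}),\qquad|s|\le C\tau_{j+1}^{0.49},\quad|s'|\le C\tau_{j+1}^{0.98}.
\]
By \eqref{eq:adm}, $\dist(\xi(P_1),\mathcal E)\le C\tau_j^{0.98}$, and $\xi,\xi'$ change by at most $C\tau_j^{0.49}$ from $P_0$ to $P_1$. So these slopes satisfy \eqref{eq:adm} with a factor $\frac32$, and they lie within $Cb_{j+2}$ of $P_0+\mathcal E$. By \eqref{eq:vel}, $|\dot Y|\le Cb_{j+2}$ along paths in the subblock and along its exit rays. This includes forks, since each $\nu(s)$ is a difference of two values of $DF$. Therefore
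\begin{equation}\label{eq:thin}
Y\text{ varies by at most }C\tau_{j+1}b_{j+2}=C\tau_{j+1}^{2.212}\ll\delta\kappa
\end{equation}
on a subblock together with its exit rays continued for a time $\theta$. In particular, different subblocks stay $\delta\kappa/2$ apart.

\step{3} Tubes. Continue an exit $\sigma$ of a subblock down its ray for a time $\theta$, to a position $(X,t)$. Using fixed lattices of mesh $\tau_{j+1}^4$, round its slope to $P'\in P_0+\mathcal E$, round $X$ to $X'\in X_0(t)+\mathcal D$, and round $\ell_\sigma(X',t)$ to $U'$. At most six coordinates are involved, so at most $\tau_{j+1}^{-24}$ triples $(P',X',U')$ occur. Since $m$ is large, we can assign to these triples $\delta$-separated vectors $e$ in the unit ball of $\mathcal D^\perp$. The \emph{target} of $\sigma$ is the node at $(X'+\kappa e,t)$ whose wave $\ell'$ has slope $P'$ and value $U'$ at $(X',t)$.

The slopes of $\sigma$ and its target differ by at most $b$. During the time interval considered, their rays are within $C\kappa$ of each other, and $|\ell'-\ell_\sigma|\le Cb\kappa$ within distance $C\kappa$ of them. By \eqref{eq:vel}, $|\dot Y|\le C\tau_j^{1.47}$ on rays of targets. As $\theta_j\tau_j^{1.47}\ll\tau_j^{2.3}\ll\delta\kappa$, this proves (B2).

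Let $\mathsf t\in[0,1]$ be the normalized time, increasing upward, and let $\mathsf s=\mathsf t(1-\mathsf t)$. Fix a smooth $\chi(\mathsf t)\in[0,1]$ equal to $0$ on the lower third and $1$ on the upper third of $[0,1]$. Fix a smooth $\varphi\not\equiv0$ supported in the middle third. Let $\bar X$ be $\chi$ times the ray of $\sigma$ plus $1-\chi$ times the ray of its target. The \emph{tube} (of level $j+1$) is the curve of states starting from $\sigma$ with
\begin{gather*}
X=\bar X+\kappa\vartheta\,e_\sigma+\kappa\varphi\,\lambda_\sigma,\qquad\vartheta=\mathsf s^3+(1-\chi)\frac{R_2}{2\kappa},\\
DF(P)=\dot X,\qquad\dot U=P\cdot\dot X-F(P).
\end{gather*}
To choose $e_\sigma$ and $\lambda_\sigma$, fix vectors $f_\pm$ with $\pm f_\pm\cdot(D^2F)^{-1}f_\pm\ge c$ near $0$. We take $e_\sigma$ in the unit ball of $\{f_+,f_-\}^\perp$, and $\lambda_\sigma$ on the segment $[\Lambda f_-,\Lambda f_+]$ with $\Lambda$ a large constant.

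With $\zeta=\dot X-DF(P_\sigma)$, the derivative of $U-\ell_\sigma(X,t)$ is $\frac12\zeta\cdot D^2F(P_\sigma)^{-1}\zeta+O(|\zeta|^3)$. For $\lambda_\sigma=\Lambda f_\pm$, its integral has sign $\pm$ and size at least $(c\Lambda^2-C\Lambda)b\kappa$. By the intermediate value theorem, for each $e_\sigma$ there is $\lambda_\sigma$ for which the bottom state has exactly the wave $\ell'$. Its position is within $R_2/2$ of the target. Moreover,
\begin{equation}\label{eq:acc}
|\dot P|\le C\mathsf s\,b/\theta .
\end{equation}
The constant here does not depend on $C_0$, so (B1) follows.

We claim that the $e_\sigma$ can be chosen so that any two tubes of the round satisfy
\begin{equation}\label{eq:sep}
|X^1(t)-X^2(t)|\ge\delta\kappa\vartheta\qquad\text{at all times.}
\end{equation}
Choose them independently and uniformly, and project onto $\{f_+,f_-\}^\perp$, which removes $\lambda_\sigma$. At a fixed time, the projected distance is below $2\delta\kappa\vartheta$ with probability at most $(2\delta)^{m-2}$. Take a union bound over the at most $\tau_{j+1}^{-201k}$ pairs and a time grid of mesh $\tau_{j+1}^{200}$. This gives a choice for which the $e_\sigma$ are $\delta$-separated and \eqref{eq:sep} holds whenever $\vartheta\ge\tau_{j+1}^{100}$. The remaining times lie in the outer thirds, where
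\[
X^1-X^2=\bar X^1-\bar X^2+\kappa\vartheta(e_{\sigma_1}-e_{\sigma_2}).
\]
There, by (B2) for the subblocks, \eqref{eq:thin} and the separation of the targets, $|\bar X^1-\bar X^2|$ is either zero or at least $\tau_{j+1}^{50}$. In both cases \eqref{eq:sep} follows.

By \eqref{eq:sep} and the last identity, $|X^1-X^2|\ge\frac\delta3|\bar X^1-\bar X^2|$ in the outer thirds. Call two tubes \emph{twins} in the lower third if they have the same target. Call them twins in the upper third if they leave the same fork with the same sign. We have proved the following.
\begin{itemize}
\item[(S)] Two cells present at the same time, whose smallest common block has level $j$, are at distance at least $\tau_j^{2.4}$, unless they are twins. Twins are at distance at least $\delta\kappa\mathsf s^3$. They are also at distance at least $\delta R_2/2$ in the lower third, and at least $\delta R_3/3$ in the upper third.
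\end{itemize}

The \emph{network} is the block of level $0$ whose root has $X=P=0$ and $U=0$, and whose exits are at time $0$.

\begin{lem}\label{lem:whitney}
For all states $\sigma,\sigma'$ of the network and all $z$,
\[
|\ell_\sigma(z)-\ell_{\sigma'}(z)|\le C\big(|z-z_\sigma|+|z-z_{\sigma'}|+R_3\big)^{1+\gamma}.
\]
\end{lem}

\begin{proof}
With $\varrho=|z_\sigma-z_{\sigma'}|+R_3$, we must show that $|P-P'|\le C\varrho^\gamma$ and $|U-\ell_{\sigma'}(z_\sigma)|\le C\varrho^{1+\gamma}$.

Suppose first that both states lie on one path. If $|t-t'|\le\tau$, then $|P-P'|\le Ca\le C\varrho^\gamma$. If $\tau_{j+1}\le|t-t'|\le5\tau_j$, the time interval meets boundedly many blocks of level $j$, and $|\dot P|\le1$ outside them. So $|P-P'|\le C\tau_j^{0.49}\le C\varrho^\gamma$. Along the path, $U-\ell_{\sigma'}$ changes by at most $C|P-P'|$ per unit length, and by $O(a^k)$ at exits of forks. The length, including jumps, is at most $C\varrho$. The second estimate follows.

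Following paths upward, we may now assume that $t=t'$ and that the states lie in the interior of the time intervals of different cells. If the cells are twins, there is a wave $\ell$ from which both slopes differ by at most $Cb\mathsf s^2\le\varrho^{1/2}$, by \eqref{eq:acc} and (S). Both values differ from $\ell$ by at most $Cb\kappa\mathsf s^5\le\varrho^{3/2}$.

Otherwise $\varrho\ge\tau_j^{2.4}$, where $j$ is the level of the smallest common block. Let $\sigma_0$ be its root. Since $D^2F(P_0)[\xi_0,\xi_0]=0$, (B1) shows that for any two slopes $P,\hat P$ of the block,
\[
|F(P)-F(P_0)-DF(P_0)\cdot(P-P_0)|+|(P-P_0)\cdot(DF(\hat P)-DF(P_0))|\le C\tau_j^{1.47}.
\]
Integrating along paths gives $|U-\ell_{\sigma_0}(z_\sigma)|\le C\tau_j^{2.47}\le C\varrho^{1+\gamma}$. Also $|P-P_0|\le2\tau_j^{0.49}\le C\varrho^\gamma$. The same holds for $\sigma'$, and the lemma follows.
\end{proof}

\subsection{Part 2: The obstacle}
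For a large constant $C_1$, define the Whitney-type extension
\[
\Psi_0(z)=\min\Big\{\tau_0,\ \min_\sigma\big(\ell_\sigma(z)+C_1|z-z_\sigma|^{1+\gamma}\big)\Big\}.
\]
By Lemma \ref{lem:whitney},
\begin{equation}\label{eq:Psi0}
\Psi_0=\ell_\sigma+o(\omega)\qquad\text{within distance $O(R_3)$ of each $z_\sigma$.}
\end{equation}
The function $\Psi_0$ equals $\tau_0$ outside a small ball, and $\Lip\Psi_0\le C\tau_0^{\gamma/2}$. It satisfies \eqref{eq:DC} with $\alpha=0$ and $\alpha'(z')$ the gradient of a function attaining the minimum at $z'$.

Next we surround each cell by a saddle-shaped wall. Take smooth $\eta_0,\eta_1:\R\to[0,1]$ such that $\eta_0=1$ on $(-\infty,2]$, $\eta_0=0$ on $[3,\infty)$, $\eta_1$ is supported in $(3,5)$, and $\eta_1(4)=1$. The wall of a cell is
\[
2\sqrt\ep\,\iota(t)\,S(s_1,s_2),\qquad S(s_1,s_2)=\eta_1(s_1)\eta_0(s_2)-\eta_0(s_1)\eta_1(s_2).
\]
Here $\iota$ rises linearly from $0$ to $1$ during the first $R_1$ units of time of the cell, and returns to $0$ during the last $R_1$ units. The functions $s_1,s_2$ are as follows.

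For a tube of level $j$, let $s_1=|x_+-X_+|/\varrho$ and $s_2=|x_--X_-|/\varrho$, where
\[
\varrho=\sqrt\ep/J,\qquad J=\tau_j^{0.1}\mathsf s+(1-\chi)\ep^\beta+\tfrac13\chi\ep^{2\beta}.
\]
Thus $\varrho\le R_1$ in the lower third, and $\varrho\le3R_2$ everywhere, with equality at the top.

For a fork, in its moving coordinates, let $A(t)$ be the set of positions \eqref{eq:exitrays}. Put
\begin{gather*}
\vartheta=(t/\tau-3)_+^2,\qquad\hat x=x_++(1-\vartheta)B^\top x_-,\qquad\varrho=R_1+C_2R_2\vartheta,\qquad s_1=|\hat x|/\varrho,\\
s_2=\varrho^{-1}\max\big\{\dist(x_-,(3\tau-t)_+\mathcal K_-)-6R_3,\ \dist(x_-,A_-(t))-(t-R_1)_+\big\},
\end{gather*}
where $C_2$ is a large constant. For $t\le3\tau$, we have $|\xi\cdot x|\le|\hat x|$, and $\hat x=O(a^k)$ on the fork by \eqref{eq:flat}.

For a stopped node at $(X,t)$, take instead a nonpositive $C\ep^\beta$-Lipschitz function supported in $B_{4R_2}(X)\times[t-2R_1,t]$ and equal to $-2\sqrt\ep$ on $B_{3R_2}(X)\times\{t-R_1\}$.

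By (S) and \eqref{eq:thin}, these functions do not overlap. Let $\Psi_1$ be their sum. Using a dyadic partition of unity $\sum_l\eta(2^lJ)=1$ on the tubes, write
\[
\Psi_1=\Psi_{1,\infty}+\sum_{2^{-l}\ge4\ep^\beta}\Psi_{1,l}.
\]
Here $\Psi_{1,l}$ collects the parts of the tube walls where $J\approx2^{-l}$, and $\Lip\Psi_{1,\infty}\le C\ep^\beta$. We define $\Psi$ to be $\Psi_0+\Psi_1$ with $\Psi_{1,\infty}$ mollified at scale $\ep$. This changes it by $O(\ep)$, and the mollified term satisfies \eqref{eq:DC} with a uniform constant by \eqref{eq:interp}.

On the support of $\Psi_{1,l}$ we have $\tau_j^{0.1}\mathsf s\ge c2^{-l}$. Hence the tubes are $c2^{-24l}$ apart, $1/\theta_j\le C2^{11l}$, and $\varrho\ll2^{-25l}$. Also $|\ddot X|+|\dot\varrho|+|\ddot\varrho|\le C$. Choose $\Gamma(x)=C\sqrt{1+|x|^2}$ so that $\Gamma+2S(|x_+|,|x_-|)$ is convex, and set
\[
G_l=\sum_{\rm tubes}J\,\eta(2^lJ)\,\eta_0(2^{25l}|x-X|)\cdot\varrho\,\Gamma\Big(\frac{x-X}\varrho\Big).
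\]
Then $G_l+\Psi_{1,l}$ has the same form with $\Gamma+2S$ in place of $\Gamma$. In both cases, the last factor is a convex Lipschitz function of $(x-X,\varrho)$ and has size at most $C2^{-25l}$. So $G_l$ and $G_l+\Psi_{1,l}$ are $C2^{-l}$-Lipschitz, and their Hessians are at least $-C2^{24l}$. The resulting constants \eqref{eq:interp} are summable in $l$. By Lemma \ref{lem:T}, $\Psi\in\mathcal T(d,K)$ with $d,K$ independent of $\ep$. Finally, $\Lip\Psi$ is as small as we wish if $\tau_*$ is small.

\subsection{Part 3: Proof of Proposition \ref{prop:obs}}
Say that a state $\sigma$ has \emph{heights} $(h,\bar h)$ if
\[
w^\ep\ge\ell_\sigma+h\quad\text{and}\quad w\le\ell_\sigma+\bar h\qquad\text{on }B_{R_2}(X)\times\{t\}.
\]
We propagate heights upward. They will always satisfy $|h|\le\sqrt\ep/400$ and $\omega\le\bar h\le\sqrt\ep/400$. Let $\zeta(s)=(s-1)_+^2$.

\step{0} Barriers. Near a cell, let $\ell$ be its wave; for a tube, $\ell=U(t)+P(t)\cdot(x-X(t))$. By \eqref{eq:Psi0}, $|\Psi-\ell-2\sqrt\ep\,\iota S|\le\omega$ there.

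A \emph{lower barrier} is a subsolution of the viscous equation on a subregion of $\{s_1\le4,\ s_2\le2\}$. It must be at most $\ell+\sqrt\ep/300$, and at most $\ell-\sqrt\ep/2$ on the part of the lateral boundary where $s_1<4$. In this region $S\ge0$, and $S=1$ where $s_1=4$. So while $\iota=1$, the barrier lies below the upper obstacle, and below $\Psi$ on the lateral boundary. Hence it stays below $w^\ep$ if it starts below $w^\ep$.

An \emph{upper barrier} is a supersolution of the inviscid equation on $\{s_1\le2,\ s_2\le4\}$. It must be at least $\ell+\omega$, and at least $\ell+2\sqrt\ep$ where $s_1=2$. Here $S\le0$, and $S=-1$ where $s_2=4$. In the same way, it stays above $w$.

The two short intervals on which $\iota<1$ are handled by finite speed of propagation. If $\Lambda$ bounds $|DF|$, the function
\begin{equation}\label{eq:fp}
2\sqrt\ep\,\zeta\big((|x-x_0|+\Lambda(t-t_0))/R\big),\qquad|x-x_0|\le2R,\quad0\le t-t_0\le R_1,
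\end{equation}
can be added to an upper barrier or subtracted from a lower barrier. For $R\ge2\Lambda R_1$, the viscous error is $O(\ep^{3/2}/R_1^2)=o(\omega)$. This function supplies the lateral condition in place of the wall, and only the sign of $S$ is used. In the first interval we take $R=CR_1$ and center it at each bottom state. In the last interval, our barriers will equal $\ell$ plus a function of $t$ on a ball of radius $\frac52R_2$ on which $S=0$, and we take $R=\frac65R_2$.

Exits of the network have heights $(-\omega,\omega)$, since $w^\ep=w=\Psi$ at time $0$. So do stopped nodes. Indeed, $w\le\Psi+\sqrt\ep\le\ell_\sigma$ on $B_{3R_2}(X)\times\{t-R_1\}$, and \eqref{eq:fp} applies.

\step{1} We show that if the target of a tube of level $j$ has heights $(h,\bar h)$, then its top has heights $(h-C\theta_j\sqrt\ep,\ \bar h+C\theta_j\sqrt\ep)$.

Let $t_0$ be the bottom time. We use
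\[
\ell+h-\sqrt\ep\,\zeta(s_2)-C\sqrt\ep(t-t_0)\qquad\text{and}\qquad\ell+\bar h+2\sqrt\ep\,\zeta(s_1)+C\sqrt\ep(t-t_0).
\]
By \eqref{eq:acc}, $|\ell_t+F(D\ell)|=|\dot P\cdot(x-X)|\le C|\dot P|\varrho\le C\sqrt\ep$. Let $p$ be the gradient of the $\zeta$-term. It lies in $V_-$ for the first function and in $V_+$ for the second. So $\tilde F(p)$ has the favorable sign and size at least $c|p|^2$. The motion of $X$ cancels $DF(P)\cdot p$. The variation of $\varrho$ contributes at most $2|\dot\varrho||p|\le c|p|^2+C\dot\varrho^2$, and $\dot\varrho^2\le\ep^{0.9}$. The viscous term is $O(J^2\sqrt\ep)$. Hence these are barriers.

\step{2} Suppose that the exits of sign $\pm$ of a fork all have heights $(h^\pm,\bar h)$. We show that its root has heights
\begin{equation}\label{eq:gain}
\big(\tfrac12(h^++h^-)+\tau\sqrt\ep,\ \bar h+C\tau\omega\big).
\end{equation}

The upper barrier is
\[
\ell+\bar h+\omega t+2\sqrt\ep\,(s_1-\vartheta)_+ .
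\]
At $t=0$ it dominates $\ell^\pm+\bar h$, because $a\le\sqrt\ep/R_1$. The subgradients of its last term have spatial part $p+(1-\vartheta)Bp$, where $p\in V_+$ and $|p|\le2\ep^\beta$. Their time part is at least $-CR_3|p|\dot\vartheta\ge-CR_3|p|\sqrt\vartheta/\tau$. By concavity along $V_-$ and \eqref{eq:flat},
\[
\tilde F(p+(1-\vartheta)Bp)\ge\vartheta\tilde F(p)+(1-\vartheta)\tilde F(p+Bp)\ge c\vartheta|p|^2-C\ep^{k\beta}.
\]
The total defect is at most $CR_3^2/\tau^2+C\ep^{k\beta}\ll\omega$. So this function is a supersolution.

The lower bound has three stages. For $0\le t\le2\tau$ and each ray $X(t)$ in \eqref{eq:exitrays}, use
\[
\ell^\pm+h^\pm-\omega t-\sqrt\ep\,\zeta(|x_--X_-|/\varrho_1)\qquad\text{on }\{s_1\le4,\ |x_--X_-|\le2\varrho_1\}.
\]
Here $\varrho_1=R_1$ until time $R_1$, and then $\varrho_1$ grows linearly to $3R_3$. On this region $s_2\le2$ and $|\ell^\pm-\ell|\le CaR_1\ll\omega$. The computation of Step 1 shows that this is a lower barrier. As $\mathcal N$ is $R_3$-dense in $\tau\mathcal K$, we obtain at time $2\tau$
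\[
w^\ep\ge\ell+\max_\pm\{h^\pm\pm a\xi\cdot x\}-C\tau\omega\qquad\text{on }\{s_1\le4,\ \dist(x_-,\tau\mathcal K_-)\le2R_3\}.
\]

For $2\tau\le t\le3\tau$, let $\phi(y,t)$ solve $\phi_t=\ep\phi_{yy}$ with $\phi(y,2\tau)=\max_\pm\{h^\pm\pm ay\}$. Let $\mathsf d=\dist(x_-,(3\tau-t)\mathcal K_-)$, and use
\[
\ell+\phi(\xi\cdot x,t)-C\omega t-\sqrt\ep\,\zeta(\mathsf d/R_3)\qquad\text{on }\{s_1\le4,\ \mathsf d\le2R_3\}.
\]
Let $p\in V_-$ be the gradient of $\sqrt\ep\,\zeta(\mathsf d/R_3)$. This function is $C^{1,1}$ in $x$, with Hessian at most $C\sqrt\ep/R_3^2$, and its time derivative is $\max_{\nu\in\mathcal K}\nu\cdot p$. With $s=\phi_y\in[-a,a]$, concavity along $V_-$ gives
\[
\tilde F(s\xi-p)\le\tilde F(s\xi)-\nu(s)\cdot p\le Ca^k+\max_{\nu\in\mathcal K}\nu\cdot p .
\]
So we again have a lower barrier. If $Z$ is a centered Gaussian variable of variance $2\ep\tau$, then for all $y$,
\[
\phi(y,3\tau)\ge\tfrac12(h^++h^-)+a\,\mathbb E|Z|=\tfrac12(h^++h^-)+\tfrac2{\sqrt\pi}\,\tau\sqrt\ep=:h'.
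\]

For $3\tau\le t\le4\tau$, use $\ell+h'-C\omega t-\sqrt\ep\,\zeta(|x_-|/R_3)$ on $\{s_1\le4,\ |x_-|\le2R_3\}$. Near $t=4\tau$, both barriers are flat and $S=0$ on $B_{3R_2}$, provided that $C_2$ is large. As $2/\sqrt\pi>1$, \eqref{eq:gain} follows.

\step{3} Conclusion. Steps 1 and 2 define heights recursively, with $h^\pm$ the least lower height among the exits of sign $\pm$, and $\bar h$ the largest upper height. A path meets at most $\tau_0/\tau$ forks. It spends at most $\sum_{j\ge1}\tau_0\theta_j/\tau_j=o(\tau_0)$ time in tubes, where $o(\tau_0)$ refers to $\tau_*\to0$. So the heights stay in the range required above, and the root has $\bar h=o(\tau_0)\sqrt\ep$.

Descend from the root at random. At each fork, choose the sign by a fair coin and take an exit of that sign with the least lower height. Let $\mathsf N$ be the number of forks met before reaching time $0$ or a stopped node. By \eqref{eq:gain}, the root has
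\[
h\ge\tau\sqrt\ep\,\mathbb E\mathsf N-o(\tau_0)\sqrt\ep .
\]

Within a block of level $j$, $P-P_0$ is the sum of two parts. One is a martingale with at most $\tau_j/\tau$ steps $\pm a\xi(P)$. The other comes from tubes and has size at most $\sum_{i>j}\tau_jb_i/\tau_i\le\tau_j$. By (B1), the component of each step orthogonal to $\xi_0$ is at most $Ca\tau_j^{0.49}$. By the maximal form of Azuma's inequality, \eqref{eq:adm} fails at a visited node of this block with probability at most $C\exp(-c\tau_j^{-0.02})$. At most $1/\tau_j$ blocks of level $j$ are visited. Summing over $j$, the descent is stopped with probability at most $\frac12$. If it is not stopped, then $\mathsf N\ge\tau_0/(2\tau)$. Hence $w^\ep-w\ge\tau_0\sqrt\ep/5$ at the root. \qed

\section{Proof of Theorem \ref{thm:cubic}}\label{sec:cubic}

\subsection{Part 1: Generating an obstacle from the initial datum}
We add variables $y_0\in\R^N$ with dual variables $q$, and we make a given obstacle appear along $\{y_0=0\}$. The barriers are support functions of convex sets of slopes, as in Hopf's formula \cite{Ho}.

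\begin{prop}\label{prop:trace}
Let $F_1$ be a polynomial of degree at most three on $\R^M$, and let $d,K>0$. There are $N$, a linear function $L$, and a polynomial $G$ of degree three on $\R^N$ with a nondegenerate local minimum $G(0)=0$, such that the following holds for all small $\rho$ and all $F$ sufficiently close to
\begin{equation}\label{eq:C}
\mathcal C(p,q)=F_1(p)+L(q)|p|^2+\rho^{-3}G(\rho q).
\end{equation}
For every $\psi\in\mathcal T(d,K)$ on $\R^{M+1}$, there is $g$ on $\R^{M+N}$ with $\Lip g\le C/\rho$ such that, for $0\le t\le1$:
\begin{itemize}
\item[(i)] $u^\ep(x,y_0,t)\ge\psi(x,t)+|y_0|-C_\rho\,\ep|\log\ep|$ if $|y_0|\le1$ and $\ep\le\frac12$;
\item[(ii)] $u(x,0,t)\le W(x,t)$ for every $K$-Lipschitz supersolution $W\ge\psi$ of $W_t+\hat F(DW)=0$, where $\hat F(p)=\min_{|q|\le1}F(p,q)$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1:} The polynomial $G$. Let $N+1=3^l$. Let $\Sigma\subset\R^N$ be a simplex centered at $0$, with vertices $q_i$ and barycentric coordinates $\lambda_i$ indexed by $\mathbb F_3^l$. For a triple $I=\{i,j,j'\}$, put
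\[
G_I=\lambda_i(\lambda_j-\lambda_{j'})^2+\lambda_j(\lambda_i-\lambda_{j'})^2+\lambda_{j'}(\lambda_i-\lambda_j)^2 .
\]
Let $G$ be the sum of $G_I$ over all affine lines $I$, plus a small positive multiple of the sum over all triples. Then $G\ge0$ on $\Sigma$, with zeros only at $0$ and at the vertices, and $D^2G(0)>0$. Also $DG(q_i)\cdot(q-q_i)$ is a positive multiple of $\Lambda:=1-\lambda_i$.

The lines through $i$ split the other indices into pairs $\{j,j'\}$. Up to cubic terms at $q_i$, the sum over lines equals
\[
\Lambda-2\Lambda^2+\sum_{\{j,j'\}}\big(2(\lambda_j-\lambda_{j'})^2-(\lambda_j+\lambda_{j'})^2\big).
\]
Hence $D^2G(q_i)$ is nondegenerate. So is its restriction to $\ker DG(q_i)$, which has saddle index $N/2-1$. Take $N/2-1\ge d(M+1)$, and choose $L$ with $L(q_i)\ne0$ for all $i$.

\step{2} Convex sets of slopes. Replace $u^\ep$ by $\rho u^\ep(\cdot,\rho^2t)$, and likewise $u$, $\psi$ and $W$. The viscosity becomes $\rho^2\ep$, which we again call $\ep$, and the time interval becomes $[0,\rho^{-2}]$. Now $\psi\in\mathcal T(d,\rho K)$ and $\Lip W\le\rho K$. The Hamiltonian $\rho^3F(\cdot/\rho)$, again called $F$, is as close as we wish to the fixed polynomial $G(q)+L(q)|p|^2+F_{1,3}(p)$, where $F_{1,3}$ is the cubic part of $F_1$.

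Write space-time slopes as $P=(\pi,q)$ with $\pi=(p,e)$, and set $\mathsf G(P)=e+F(p,q)$. Let $P_i=(0,q_i)$. For the limiting polynomial, Step 1 shows that $D^2\mathsf G(P_i)$ is nondegenerate on the tangent space of $\{\mathsf G=0\}$. It is also nondegenerate on the subspace of that tangent space where $\pi=0$, which is $\ker DG(q_i)$. Diagonalize it on this subspace and on its $D^2\mathsf G$-orthogonal complement. We obtain affine coordinates $(\pi_+,\pi_-,\mathsf a,\mathsf b,\lambda)$ centered at $P_i$, in which $(\pi_+,\pi_-)$ is an invertible linear function of $\pi$. On a small ball $\mathcal B_i$ about $P_i$, $\mathsf G$ is a positive multiple of
\[
\lambda+\mathcal H(\pi_+,\pi_-,\mathsf a,\mathsf b),
\]
where $\mathcal H$ is $C^2$-close to $|\pi_+|^2+|\mathsf a|^2-|\pi_-|^2-|\mathsf b|^2$.

Let $\mathsf f$ and $\mathsf g$ be the concatenations of the maps $f_i$ and $g_i$ in \eqref{eq:T}, padded with zeros. The vector $\pi(z,z')=(f_i(z)\cdot g_i(z'))_i$ is bilinear in them. So its components can be written as
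\[
\pi_-(z,z')=\mathsf M(z)\mathsf g(z'),\qquad\pi_+(z,z')=\mathsf M'(z')\mathsf f(z),
\]
where $\mathsf f,\mathsf g,\mathsf M,\mathsf M'$ are all $O(\sqrt\rho)$. Define
\begin{align*}
\mathsf C_i(z)&=\{P\in\ol{\mathcal B}_i:\ \mathsf G\le0,\ \mathsf b=\mathsf f(z),\ \pi_-=\mathsf M(z)\mathsf a\},\\
\mathsf D_i(z')&=\{P\in\ol{\mathcal B}_i:\ \mathsf G\ge0,\ \mathsf a=\mathsf g(z'),\ \pi_+=\mathsf M'(z')\mathsf b\}.
\end{align*}
On the first affine subspace $\mathcal H$ is uniformly convex, and on the second it is uniformly concave. So both sets are convex. They have a common point $P$, at which $\mathsf G=0$ and $\pi=\pi(z,z')$. By \eqref{eq:T}, this point satisfies
\begin{equation}\label{eq:meet}
\psi(z)-\psi(z')\le P\cdot(z-z').
\end{equation}
Here and below, $z$ and $z'$ are identified with points of $E=\{y_0=0,\ 0\le t\le\rho^{-2}\}$.

\step{3} The datum and the proof of (i). For points $Z$ of the full space-time, let
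\[
\phi_{i,z}(Z)=\psi(z)+\min_{P\in\mathsf C_i(z)}P\cdot(Z-z),\qquad g=\sup_{i,\ z\in E}\phi_{i,z}\big|_{t=0}.
\]
By \eqref{eq:meet}, $g$ is finite, and it is $C$-Lipschitz.

Within its affine hull, $\mathsf C_i(z)$ is a uniformly convex body. It contains a ball of radius $c$ about a point $P_c$ at which $\mathsf G\le-c$. Let $\mathsf n(Z)=\max_{P\in\mathsf C_i(z)}(P_c-P)\cdot(Z-z)\ge0$. Then $\mathsf n$ is comparable to the length of the projection of $Z-z$ onto the directions of the affine hull. Where $\mathsf n>0$, it is $C^{1,1}$ with $|\nabla^2\mathsf n|\le C/\mathsf n$.

For a constant $A$, consider $\phi_{i,z}+A\ep\log(1+\mathsf n/A\ep)$. Its gradient is $(1-s)P+sP_c$ with $P\in\mathsf C_i(z)$ and $s=A\ep/(\mathsf n+A\ep)$. By convexity, $\mathsf G\le-cs$ at this slope. Its Hessian is at most $C/(\mathsf n+A\ep)$ in size. So for large $A$ it is a subsolution of the viscous equation. Subtract $C\ep(|\log\ep|+\sqrt{1+|Z-z|^2}+Ct)$ and compare with $u^\ep$. This gives $u^\ep\ge\phi_{i,z}-C_\rho\ep|\log\ep|$ for $|Z-z|\le1$. As the balls $\mathcal B_i$ are small, $\max_i\phi_{i,z}(z,y_0)\ge\psi(z)+c|y_0|$. Undoing the scaling gives (i) for $\rho\le c$.

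\step{4} Proof of (ii). Fix $c_0$ such that $B_{c_0}\subset\frac12\Sigma$ and $G$ is uniformly convex on $B_{c_0}$. Let $c_1$ be small, and take the balls $\mathcal B_i$ within distance $c_1$ of $P_i$. All these constants are chosen before $\rho$. Put
\[
\mathsf D(z')=\conv\Big(\bigcup_i\mathsf D_i(z')\ \cup\ \{|\pi|\le c_1\}\times\tfrac12\Sigma\Big).
\]
We claim that
\begin{equation}\label{eq:Dpos}
\mathsf G(P)\ge0\qquad\text{for }P\in\mathsf D(z')\text{ with }|q|\ge c_0 .
\end{equation}
Outside fixed small balls about the $P_i$, this holds for small $c_1$ because $G>0$ on the corresponding part of $\Sigma$. Inside the $i$th ball, $P$ lies on a segment from a point of $\mathsf D_i(z')$ to a point where $\lambda_i\le\frac34$ and $|\pi|\le c_1$. By Step 1, $\mathsf G$ increases along the part of this segment inside the ball. This proves \eqref{eq:Dpos}.

Define
\[
\bar\phi_{z'}(Z)=W(z')+\max_{P\in\mathsf D(z')}P\cdot(Z-z'),\qquad\mathcal W=\inf_{z'\in E}\bar\phi_{z'}.
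\]
By \eqref{eq:meet} and $W\ge\psi$, we have $\mathcal W\ge\phi_{i,z}$ everywhere. So $\mathcal W\ge g$ at $t=0$. On $E$ we have $\bar\phi_{z'}(z)=W(z')+c_1|z-z'|$, and therefore $\mathcal W=W$ on $E$. It remains to show that $\mathcal W$ is a supersolution.

Suppose that $y_0\ne0$. Since $|\pi|\le c_1$ on $\mathsf D(z')$, every maximizer $P$ satisfies $q\cdot y_0\ge\frac12\max_{q'\in\Sigma}q'\cdot y_0$. So $|q|\ge c_0$. By \eqref{eq:Dpos}, each $\bar\phi_{z'}$, and hence $\mathcal W$, is a supersolution off $E$.

Now let $P=(\pi,q)$ be a subgradient of $\mathcal W$ at $z\in E$. Since $\bar\phi_z$ touches $\mathcal W$ from above at $z$, we have $P\in\mathsf D(z)$. If $|q|\ge c_0$, we use \eqref{eq:Dpos}. Otherwise, note that $\pi$ is a subgradient of $W$. The function $F(p,\cdot)$ is convex on $B_{c_0}$ with minimizer $O(\rho^2)$, so its minimum there is the rescaled $\hat F(p)$. Hence $\mathsf G(P)\ge0$ because $W$ is a supersolution.
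\end{proof}

\subsection{Part 2: The cubic Hamiltonian}\

\step{1} We write $F^\circ$ as a critical value of a cubic polynomial. Let $F^\circ=\sum c_\alpha p^\alpha$, where $1\le|\alpha|\le k+1$. Adding one index of degree $k+2$ with $c_\alpha=0$ if necessary, we may assume that the number of indices is even. For each $\alpha$, choose $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. Introduce variables $r=(r_+,r_-)$, where $r_\pm$ have one component for each $\alpha$. For a small $\mu>0$, put $\mathsf m=(r_++r_-)/\mu$, $\mathsf l=(r_+-r_-)/\mu$ and $\mathsf m_0=1$. Regard $r_-$ also as a complex vector $(r_{-,j})_j$, and set
\[
F_1(p,r)=\sum_\alpha\mathsf l_\alpha\big(\mathsf m_\alpha-p_{i(\alpha)}\mathsf m_{\alpha-e_{i(\alpha)}}\big)+\sum_\alpha c_\alpha\mathsf m_\alpha+\sqrt\mu\,\operatorname{Re}\sum_j(r_{-,j}/\mu)^3 .
\]
Without the last term, this has a nondegenerate critical point in $(\mathsf m,\mathsf l)$, at which $\mathsf m_\alpha=p^\alpha$ and the value is $F^\circ(p)$. For $r=\sqrt\mu\,\tilde r$ with $\tilde r$ bounded, we have, in $C^2$ with respect to $\tilde r$,
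\begin{equation}\label{eq:F1}
\mu F_1=|\tilde r_+|^2-|\tilde r_-|^2+\operatorname{Re}\sum_j\tilde r_{-,j}^3+O(|p|+\sqrt\mu).
\end{equation}

Fix a small $r_0$, and let $c_*,d,K$ be given by Proposition \ref{prop:obs}. Next fix a small $\mu$. Apply Proposition \ref{prop:trace} to $F_1$, with $d+2$ in place of $d$, a larger $K$, and $\rho\ll\mu$. This defines $\mathcal C$ by \eqref{eq:C}. Let $F$ be close to $\mathcal C$.

By the implicit function theorem, for $|p|\le r_0$ the function $F(p,\cdot,\cdot)$ has a critical point $\varsigma(p)=(r(p),q(p))$, with $\|\varsigma\|_{C^2}\le C\mu$ and $q(p)=O(\rho)$. The critical value
\[
F_0(p)=F(p,\varsigma(p))=\hat F(p,r(p))
\]
is close to $F^\circ$. Extend $\varsigma$ to $\R^m$ with the same kind of bound, and extend $F_0$ to a Lipschitz function. Let $\mathcal Z=\{2\eta e_j:\eta\in\mathbb C,\ \eta^3=1\}$. By \eqref{eq:F1}, the following hold for $|p|\le r_0$ and $|\tilde r_+|\le2$.
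\begin{itemize}
\item[(a)] Where $|\tilde r_-|\le\frac1{10}$, the functions $\hat F$ and $F(p,\cdot,q(p))$ are convex in $r_+$ and concave in $r_-$.
\item[(b)] $\hat F\ge\frac1{2\mu}$ if $\tilde r_-\in\mathcal Z$, and also if $|\tilde r_+|\ge\frac9{10}$ and $|\tilde r_-|\le\frac1{10}$.
\end{itemize}

Let $\Psi,w^\ep,w$ be given by Proposition \ref{prop:obs} for $F_0$. Let $y=(y_+,y_-)$ be dual to $r$. Put $\|y_-\|=-\min_{\zeta\in\mathcal Z}\zeta\cdot y_-$, so that $c|y_-|\le\|y_-\|\le2|y_-|$. With $\delta=\mu^{1/4}\sqrt\ep$, define
\[
\psi=\Psi-\delta+\tfrac12\sqrt\mu\,|y_+|+\min\{0,\ \tfrac12\sqrt\ep-\sqrt\mu\,\|y_-\|\}.
\]
This is $\Psi$ plus a convex and a concave Lipschitz function. Let $g$ be the datum given by Proposition \ref{prop:trace}.

\step{2} We show that $u^\ep\ge w^\ep-4\delta$ on $\{y=0,\ y_0=0\}$ for small $\ep$.

Write $\mathsf y=(y,y_0)$, and work in the cylinder where $|y_+|$, $4|y_-|$ and $|y_0|$ are at most $\sqrt{\ep/\mu}$. There, Proposition \ref{prop:trace}(i) gives
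\begin{equation}\label{eq:floor}
u^\ep\ge\Psi-2\delta+\tfrac12\sqrt\mu\,|y_+|+|y_0|.
\end{equation}
Define
\[
\Phi(x,\mathsf y)=\min_p\big\{p\cdot x+\varsigma(p)\cdot\mathsf y+\tfrac\delta2|p|^2\big\},\qquad \tilde w^\ep(x,\mathsf y,t)=\max_{x'}\{w^\ep(x',t)+\Phi(x-x',\mathsf y)\}.
\]
As $\mu|\mathsf y|\ll\delta$, the function $\Phi$ is smooth, its gradient has the form $(p,\varsigma(p))$, and $\Delta_{\mathsf y}\Phi\ge-C\mu^2/\delta$. Also $|\Phi+|x|^2/2\delta|\le\delta/2$. Consider
\[
\underline u=\tilde w^\ep-\frac{\mu|y_-|^2}{10\sqrt\ep}-(3+t)\delta .
\]
We have $\tilde w^\ep\le\Psi+\delta+\sqrt\ep/200$. So \eqref{eq:floor} gives $\underline u\le u^\ep$ on the lateral boundary. If $w^\ep=\Psi$ at a maximizer $x'$, then $\tilde w^\ep\le\Psi+\delta$, and again $\underline u\le u^\ep$. This covers $t=0$.

At any other point, let $\varphi$ touch $\tilde w^\ep$ from above. Freezing $x-x'$ and $\mathsf y$ gives $\varphi_t+F_0(p)\le\ep\Delta_x\varphi$, where $p=D_x\varphi$. Freezing $x'$ and $t$ gives $D_{\mathsf y}\varphi=\varsigma(p)$ and $\Delta_{\mathsf y}\varphi\ge-C\mu^2/\delta$. The quadratic term in $\underline u$ changes $r_-$ by at most $\sqrt\mu/20$, which does not increase $F$, by (a). The viscous errors are $O(\ep\mu^2/\delta+\mu\sqrt\ep)\le\delta$. So $\underline u$ is a subsolution wherever it exceeds $u^\ep$. Hence $\underline u\le u^\ep$, and the claim follows.

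\step{3} We show that $u\le w$ on $\{y=0,\ y_0=0\}$. Define
\begin{gather*}
\bar\Phi(x,y)=\max_p\big\{p\cdot x+r(p)\cdot y-\tfrac\delta2|p|^2\big\},\qquad\tilde w(x,y,t)=\min_{x'}\{w(x',t)+\bar\Phi(x-x',y)\},\\
W=\sqrt\mu\,|y_+|+\min\big\{\tilde w,\ \Psi+\tfrac12\sqrt\ep-\sqrt\mu\,\|y_-\|\big\}.
\end{gather*}
The function $\tilde w$ is $C\mu$-Lipschitz in $y$. If $x'$ is a minimizer, then
\begin{equation}\label{eq:wt}
\tilde w\ge\Psi(x,t)+(w-\Psi)(x',t)-\tfrac\delta2-C\mu|y|.
\end{equation}
It follows that $W\ge\psi$. Also $|W_t|\le C$ and $|D_xW|\le r_0$.

Let $\varphi$ touch $W$ from below. If the second entry of the minimum is active, or if $y_+\ne0$, then $\varphi_t+\hat F(D\varphi)\ge0$ by (b). In the remaining case, \eqref{eq:wt} shows that $|y|\le C\sqrt{\ep/\mu}$ and that $w<\Psi+\sqrt\ep$ at $(x',t)$. As in Step 2, we get $\varphi_t+F_0(p)\ge0$ with $p=D_x\varphi$, and $D_y\varphi$ differs from $r(p)$ only in the component $r_+$. By (a), $\hat F(D\varphi)\ge F_0(p)$. So $W$ is a supersolution. Proposition \ref{prop:trace}(ii) gives $u\le W\le w$ on $\{y=0,\ y_0=0\}$.

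\medskip
By Steps 2 and 3, $u^\ep-u\ge(c_*-4\mu^{1/4})\sqrt\ep$ at some point. Since $\mu$ was chosen after $c_*$, Theorem \ref{thm:cubic} is proved. \qed

\section{Optimality for generic Hamiltonians}\label{sec:gen}

Let $n_0$ and $\mathcal C$ be as in Theorem \ref{thm:cubic}. We may assume that $\mathcal C=\mathcal C_2+\mathcal C_3$, with $\mathcal C_i$ homogeneous of degree $i$.

\subsection{The generic condition}

\begin{defn}\label{def:V}
Let $Q_2$ be a quadratic form of saddle index at least $N_0$, and $Q_3$ a cubic form, on $\R^n$. The pair $(Q_2,Q_3)$ belongs to $\mathcal V$ if the map $T\mapsto(Q_2\circ T,Q_3\circ T)$, defined on linear maps $T:\R^{n_0}\to\R^n$, has an injective zero at which it is a submersion.
\end{defn}

The set $\mathcal V$ is open by the implicit function theorem. For density we use the real case of Birch's theorem \cite{Bi}: a real cubic form in sufficiently many variables vanishes on a subspace of any prescribed dimension. To recall the proof, fix a large subspace $Z$ of much larger codimension. In a complement of $Z$, the vectors $e$ with $Q_3[e,Z,Z]=0$ form a space of dimension at least two. By oddness, it contains $e\ne0$ with $Q_3(e)=0$. Now apply induction in $\{x\in Z:Q_3[e,e,x]=0\}$.

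Given a pair, perturb $Q_2$ to be nondegenerate. It vanishes on a subspace $Z_0$ of dimension $N_0$. If $N_0$ is large, there is an injective $T$ with values in $Z_0$ and $Q_3\circ T=0$. Extend the coordinates $x_i$ of its range to coordinates of $Z_0$ that include further ones $x_{ij}$, $i\le j$, vanishing on the range. Add $s\sum x_{ij}x_ix_j$ to $Q_3$. For all but finitely many $s$, the map $e\mapsto Q_3[T\cdot,T\cdot,e]$ then takes $Z_0$ onto the quadratic forms on $\R^{n_0}$. So variations of $T$ with values in $Z_0$ produce all cubic forms and leave $Q_2\circ T$ unchanged. General variations produce all quadratic forms, because $Q_2$ is nondegenerate. Hence $\mathcal V$ is dense.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Openness follows from the continuous dependence of $\ol H$ on $H$. For density, let $\Xi(y,p)=p+D_yv(y,p)$ and $\mathsf b_p(y)=D_pH(y,\Xi(y,p))$. Let $m_p>0$ be the invariant probability density of $\Delta-\mathsf b_p\cdot D$ on $\T^n$. Differentiating \eqref{eq:cell} gives, for smooth compactly supported $H'$,
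\[
\frac d{ds}\Big|_{s=0}\ol{H+sH'}(p)=\int_{\T^n}H'(y,\Xi(y,p))\,m_p(y)\,dy .
\]
The determinant is a null Lagrangian, so $\int_{\T^n}\det D_p\Xi\,dy=1$. Hence $(y,p)\mapsto(y,\Xi)$ is a diffeomorphism near some point $(\bar y,p_0)$. Let $\eta$ be a smooth probability density supported near $\bar y$. For any polynomial $f$, we can therefore choose $H'$ with $H'(y,\Xi)=\eta(y)f(p)/m_p(y)$ for $p$ near $p_0$. The derivative above is then $f(p)$. So $H\mapsto(D^2\ol H(p_0),D^3\ol H(p_0))$ is a submersion on a finite-dimensional family through $H$. Density follows from that of $\mathcal V$.
\end{proof}

\subsection{From homogenization to vanishing viscosity}
Define the positive definite matrix
\[
\mathcal A_{ij}(p)=\int_{\T^n}\partial_{p_i}\Xi\cdot\partial_{p_j}\Xi\ m_p\,dy,
\]
which is smooth in $p$. Let $\bar u^\ep$ solve
\begin{equation}\label{eq:ubar}
\bar u^\ep_t+\ol H(D\bar u^\ep)=\ep\tr(\mathcal A(p_0)D^2\bar u^\ep),\qquad\bar u^\ep(\cdot,0)=g .
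\end{equation}
The next proof starts from the doubling of variables in \cite{QSTY} and adds a blow-up at the maximum point.

\begin{lem}\label{lem:hom}
There is $C$ such that, for $\eta\in(0,1)$ and $\ep<\ep(\eta)$, every $g$ with $|Dg-p_0|\le\eta$ satisfies $\bar u^\ep\le u^\ep+C\eta^{3/2}\sqrt\ep$ on $\R^n\times[0,1]$.
\end{lem}

\begin{proof}
Mollify $g$ at scale $\ep$. This changes both solutions by $O(\ep)$, and makes $u^\ep$ Lipschitz in $(x,t)$ with a constant depending only on $H$ and $\Lip g$; see \cite[Section 3.2]{QSTY}. Subtracting $p_0\cdot x-\ol H(p_0)t$, we may assume that $p_0=0$ and $\ol H(0)=0$. Then $\bar u^\ep$ is $C\eta$-Lipschitz in $(x,t)$. Cut off $v$ for large $p$, and put $\delta=\sqrt{\eta\ep}$. For a given $x^*$, maximize
\[
\bar u^\ep(z)-u^\ep(z')+\ep v\Big(\frac{x'}\ep,\frac{x-x'}\delta\Big)-\frac{|z-z'|^2}{2\delta}-\Lambda\eta\delta\,t-\ep^2\sqrt{1+|x-x^*|^2}
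\]
over $z,z'\in\R^n\times[0,1]$. At a maximum point $(\hat z,\hat z')$, we have $|\hat z-\hat z'|\le C\eta\delta$. If $\min\{\hat t,\hat t'\}\le\eta\delta$, the maximum is at most $C\eta\delta$, which gives the claim. We show that the other case cannot occur along a sequence $\ep\to0$ if $\Lambda$ is a large constant.

Let $p=(\hat x-\hat x')/\delta=O(\eta)$ and $\ell(x,t)=p\cdot x-\ol H(p)t$. The two viscosity tests and \eqref{eq:cell} give $|(\hat t-\hat t')/\delta+\ol H(p)|\le C\ep/\delta$. For $t\le0$, define
\[
\phi^\ep(z)=\delta\ep^{-2}\big(\bar u^\ep(\hat z+\ep z)-\bar u^\ep(\hat z)-\ep\ell(z)\big).
\]
Define $\tilde\phi^\ep$ in the same way from $u^\ep-\ep v(\cdot/\ep,p)$ at $\hat z'$. By maximality,
\begin{equation}\label{eq:blow}
\phi^\ep(z)-\tilde\phi^\ep(z')\le\tfrac12|z-z'|^2+C|z-z'|+\Lambda\eta^2t+\ep\delta|x|.
\end{equation}
In particular, $\phi^\ep$ and $-\tilde\phi^\ep$ are at most $C(1+|z|^2)$.

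Pass to a subsequence along which $p$ converges and $\hat x'/\ep\to\bar y$ in $\T^n$. Let $\phi$ be the upper half-relaxed limit of $\phi^\ep$, and $\tilde\phi$ the lower half-relaxed limit of $\tilde\phi^\ep$. Then $\phi(0)\ge0\ge\tilde\phi(0)$, and on $\R^n\times(-\infty,0]$,
\[
\phi_t+D\ol H(p)\cdot D\phi\le\tr(\mathcal A(0)D^2\phi),\qquad\tilde\phi_t+\mathsf b_p(\bar y+x)\cdot D\tilde\phi\ge\Delta\tilde\phi .
\]
Let $X_s$ and $\tilde X_s$ be the corresponding diffusions, started at $0$. By comparison and \eqref{eq:blow}, for every $s>0$ and every coupling of $X_s$ and $\tilde X_s$,
\begin{equation}\label{eq:couple}
\Lambda\eta^2s\le\mathbb E\big(\tfrac12|X_s-\tilde X_s|^2+C|X_s-\tilde X_s|\big).
\end{equation}

Differentiating \eqref{eq:cell} in $p$ shows that $\tilde X_s+sD\ol H(p)+D_pv(\bar y+\tilde X_s,p)$ is a martingale with asymptotic covariance $2s\mathcal A(p)$. By the central limit theorem for periodic diffusions \cite[Chapter 3]{BLP}, $s^{-1/2}(\tilde X_s+sD\ol H(p))$ converges to $N(0,2\mathcal A(p))$ in law and with second moments. The same expression for $X_s$ has law $N(0,2\mathcal A(0))$. So for the optimal coupling, the right side of \eqref{eq:couple} is at most
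\[
C|\mathcal A(p)^{1/2}-\mathcal A(0)^{1/2}|^2s+o(s)\le C\eta^2s+o(s)\qquad\text{as }s\to\infty .
\]
This is impossible for large $\Lambda$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}(i) and \ref{thm:CL}}\

\step{1} We find the cubic $\mathcal C$ inside $\ol H$. Let $T$ be given by Definition \ref{def:V}, and write $\mathcal A=\mathcal A(p_0)$. Composing $T$ with an invertible matrix, we may assume that $T^\top\mathcal AT=I$. By the submersion property, there are $T_\lambda\to T$ as $\lambda\to0^+$ with
\[
\tfrac12D^2\ol H(p_0)\circ T_\lambda=\lambda^3\mathcal C_2,\qquad\tfrac16D^3\ol H(p_0)\circ T_\lambda=\lambda\,\mathcal C_3 .
\]
Replace $T_\lambda$ by $T_\lambda(T_\lambda^\top\mathcal AT_\lambda)^{-1/2}$. Then
\[
F_\lambda(P)=\lambda^{-7}\big(\ol H(p_0+\lambda^2T_\lambda P)-\ol H(p_0)-\lambda^2D\ol H(p_0)\cdot T_\lambda P\big)
\]
converges to $\mathcal C$ in $C^\infty_{\rm loc}$. If $U_t+F_\lambda(DU)=\lambda^{-10}\ep\Delta U$, then
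\[
p_0\cdot x-\ol H(p_0)t+\lambda^7U\big(\lambda^{-5}T_\lambda^\top(x-tD\ol H(p_0)),t\big)
\]
solves the equation in \eqref{eq:ubar}. This includes the case $\ep=0$. Put $\eta=C\lambda^2$. By Theorem \ref{thm:cubic}, for small $\eta$ and $\ep<\ep(\eta)$ there is a datum with $|Dg-p_0|\le\eta$ for which
\begin{equation}\label{eq:lowbar}
\bar u^\ep-u\ge c\eta\sqrt\ep
\end{equation}
at some point with $t<1$. The constant $c$ does not depend on $\eta$.

\step{2} We combine these data into one. The continuous dependence estimate $\|\bar u^\ep-\bar u^{\ep'}\|_{L^\infty(\R^n\times[0,1])}\le C\eta|\sqrt\ep-\sqrt{\ep'}|$ holds; see \cite{JK}. So there are a geometric sequence $\ep_j\to0$, data $g_j$, and points $(x_j,t_j)$ such that \eqref{eq:lowbar} holds at $(x_j,t_j)$ with constant $c/2$ for all $\ep\in[\ep_{j+1},\ep_j]$. Fix $\eta$ small. By Lemma \ref{lem:hom}, for large $j$ the datum $g_j$ gives
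\[
(u^\ep-u)(x_j,t_j)\ge\tfrac c4\eta\sqrt\ep\qquad\text{for }\ep\in[\ep_{j+1},\ep_j].
\]

This remains true if $g_j$ and $x_j$ are translated, or if a constant is added to $g_j$. So we may assume that $g_j(x_j)=0$ and that the $x_j$ are at distance at least $4R$ from each other, where $R$ is large. By McShane's extension and truncation, there is a bounded $g$ with $\Lip g\le|p_0|+1$ that equals $g_j$ on $B_R(x_j)$ for all $j$. By the uniform Lipschitz bounds, the speed of propagation is bounded independently of $R$. Hence, for large $R$, replacing $g_j$ by $g$ does not change $u(x_j,t_j)$ and changes $u^\ep(x_j,t_j)$ by $O(\ep)$. This proves Theorem \ref{thm:main}(i). For \eqref{eq:vv} we have $\bar u^\ep=u^\ep$, and the same argument applies without Lemma \ref{lem:hom}.

\step{3} The scheme \eqref{eq:LF}. Put $\ep=h$. Take $\varkappa$ so small that the weights $\frac1{2n}\mp\frac\varkappa2\partial_iF(p)$ are at least $\frac1{4n}$ for $|p|\le\sqrt n(|p_0|+2)$. Then the scheme is monotone and preserves the bound on difference quotients. Let $2\varkappa\mathcal A(p)$ be the covariance of the step that equals $\pm e_i$ with these probabilities. It is positive definite, and the mean of the step is $-\varkappa DF(p)$.

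The proof of Lemma \ref{lem:hom} applies with $v=0$ and with $z'$ restricted to the grid. Indeed, each value of $\tilde\phi^\ep$ is an average of its neighbors at the preceding time, with weights at least $\frac1{4n}$. This replaces the supersolution test. Together with \eqref{eq:blow}, it also shows that $\tilde\phi^\ep$ stays bounded at each point of the domain of dependence of the origin. So the weights converge to those above, and \eqref{eq:couple} holds with $\tilde X$ the corresponding random walk. The ordinary central limit theorem completes the proof of the lemma. Steps 1 and 2 are unchanged, as moving $(x_j,t_j)$ to the grid costs $O(h)$. This proves Theorem \ref{thm:CL}. \qed

\end{document}
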